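\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathsf M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\title{The single ring theorem for random quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a brickwork circuit of independent Haar gates on $L$ sites of dimension $d$, so that $U$ has size $N=d^L$. Let $T$ be any bounded matrix whose singular values have a limiting distribution. We prove that, if $d$ and the depth exceed a fixed power of $\log N$, the eigenvalues of $TU$ obey the same single ring law as when $U$ is Haar distributed on the full unitary group. In particular the law holds for circuits of polynomial size, which depend on only a power of $\log N$ random parameters. We also obtain a deformed single ring theorem, and the oriented Kesten--McKay law for sums of independent circuits.
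\end{abstract}

\section{The problem}

Let $T$ be a large $N\times N$ matrix and let $U$ be Haar distributed on the unitary group $\mathcal U(N)$. The eigenvalues of $TU$ then fill one annulus, with a rotation invariant law that depends only on the singular values of $T$. This is the single ring theorem, predicted by Feinberg and Zee \cite{FZ} and proved under regularity assumptions by Guionnet, Krishnapur and Zeitouni \cite{GKZ}.

One may read $TU$ as one period in the evolution of an open quantum system: a chaotic unitary step, followed by a loss. For a system of $L$ particles, however, $N$ is exponential in $L$, and the unitary step cannot be Haar distributed. A Haar matrix has $N^2$ real parameters, while a realistic evolution is a product of polynomially many local operations. The standard model for such an evolution is a random circuit; see \cite{BHH,CDC}. Three questions present themselves.
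\begin{enumerate}
\item When $U$ is a random circuit of polynomial size, are the singular values of $TU-z$ distributed as in the Haar case?
\item Are the eigenvalues of $TU$?
\item Do the similarities persist at the scale of the eigenvalue spacing?
\end{enumerate}
Question 1 concerns moments, and belongs to the theory of unitary designs \cite{BHH,HHJ,Dow}. Question 2 is of a different nature, because moments do not determine the eigenvalues of a non-normal matrix. We answer it affirmatively when the local dimension is at least polynomial in the number of sites. Question 3 is not addressed.

We recall what is known. In the Haar case, Rudelson and Vershynin \cite{RV} removed the assumption of \cite{GKZ} on the least singular value. The remaining regularity assumption was weakened by Basak and Dembo \cite{BD}, who also treated sums of Haar matrices. It was removed by Ho and Zhong \cite{HZ}, who also treated additive deformations. Local versions appear in \cite{BG,BES}. More recently, convergence of the eigenvalue distribution has been proved for polynomials in Ginibre, GUE and Wigner matrices \cite{CGH,Han1,CKMYZ,Han2} and for random regular digraphs \cite{HH}.

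All of these models contain at least of order $N$ random variables, as do the economical regularizing perturbations of \cite{CDDR}. The proofs use this abundance, for instance by resampling a row or a few edges. A gate of a circuit offers nothing comparable, since changing it in a single direction already changes $U$ by a matrix of rank $N/d^2$. Ring shaped spectra have been observed numerically and experimentally for related dissipative circuits \cite{SRCP,WRD}, but we know of no earlier proof of a single ring law for circuits of polynomial size.

\section{Limiting spectral density of a damped circuit}

Consider $L\ge2$ sites, each carrying a copy of $\C^d$, and put
\[
N=d^L,\qquad q=\log N .
\]
An \emph{odd layer} consists of independent Haar distributed elements of $\mathcal U(d^2)$, called \emph{gates}, acting on the pairs of sites $(x,x+1)$ with $1\le x<L$ and $x$ odd. An \emph{even layer} is defined in the same way with $x$ even. A \emph{brickwork circuit of depth $D$} is a product of $D$ independent layers of alternating parity, the first being of either parity. The adjoint of a brickwork circuit is again one.

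Throughout, $U=U_N$ is a sequence of brickwork circuits with
\begin{equation}\label{regime}
N\to\infty,\qquad d\ge q^{40},\qquad D\ge q^{20}.
\end{equation}
For an $N\times N$ matrix $A$, we write $\mu_A$ for the empirical measure of its eigenvalues. Thus $\mu_{|A|}$ is the empirical measure of its singular values.

Let $\Theta$ be a compactly supported probability measure on $\R_+$, and let $\tilde\Theta$ be its symmetrization. Set
\[
\nu^z=\tilde\Theta\boxplus\tfrac12(\delta_{|z|}+\delta_{-|z|}),\qquad h(z)=\int\log|x|\,d\nu^z(x),
\]
where $\boxplus$ is free convolution. Let $a$ be an operator in a tracial von Neumann algebra such that $|a|$ has law $\Theta$, and let $u$ be a Haar unitary $*$-free from $a$. By \cite[Proposition 3.5]{HL}, $\nu^z$ is the symmetrized law of $|au-z|$. Hence $h(z)=\log\mathrm{Det}(au-z)$, where $\mathrm{Det}$ is the Fuglede--Kadison determinant, and $h$ is the logarithmic potential of the Brown measure $\mu^\Theta$ of $au$ \cite{Br}.

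Our results rest on the following statement about determinants.

\begin{theorem}\label{main}
Assume \eqref{regime}. Let $T=T_N$ be $N\times N$ matrices, independent of $U$, such that
\begin{enumerate}
\item $\|T\|\le M$ for a constant $M$;
\item $\mu_{|T|}$ converges weakly in probability to $\Theta$.
\end{enumerate}
Then, for every $z\ne0$,
\[
\lim_{N\to\infty}\E\Big|\frac1N\log|\det(TU-z)|-h(z)\Big|=0 .
\]
\end{theorem}

Nothing is assumed about the position of $T$ relative to the tensor product structure, and $T$ may be singular or non-normal. The first consequence is the single ring theorem for circuits.

\begin{theorem}\label{ring}
Under the assumptions of Theorem \ref{main}, $\mu_{TU}$ converges weakly in probability to $\mu^\Theta$. This measure is rotation invariant, and its support is the ring
\[
\Big\{z:\ \Big(\int x^{-2}\,d\Theta(x)\Big)^{-1/2}\le|z|\le\Big(\int x^2\,d\Theta(x)\Big)^{1/2}\Big\}.
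\]
\end{theorem}

\begin{example}
Condition \eqref{regime} holds for large $L$ when $d$ is a power of $2$ between $L^{41}$ and $2L^{41}$, and $D=L^{21}$. Then $U$ acts on $n=\log_2N$ qubits, and is a product of polynomially many gates, each acting on $O(\log n)$ adjacent qubits.

Let $T$ project the first qubit on a fixed state. Theorem \ref{ring} says that, in the limit, half of the eigenvalues of $TU$ are at the origin. The rest have density $\frac1{2\pi}(1-|z|^2)^{-2}$ on $\{|z|^2\le\frac12\}$. This is the law found in \cite{ZS} for truncations of Haar matrices.
\end{example}

\begin{remark}
The exponents in \eqref{regime} have not been optimized. Our method does require $d$ to grow with $L$, and the case of fixed $d$, such as two-qubit gates, remains open. At the other extreme, $L=2$ is allowed. In that case $U$ is Haar distributed, and we obtain a new proof of the original theorem without regularity assumptions.
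\end{remark}

Since $T$ is arbitrary in Theorem \ref{main}, additive models can be treated as well.

\begin{proposition}\label{deformed}
Assume \eqref{regime}. Let $B_N,T_N$ be deterministic matrices that converge jointly in $*$-moments to $(b,a)$, with $\|B_N\|$, $\|T_N\|$ and $\|T_N^{-1}\|$ bounded. Then $\mu_{B_N+T_NU}$ converges weakly in probability to the Brown measure of $b+au$, where $u$ is a Haar unitary $*$-free from $\{a,b\}$.
\end{proposition}

\begin{proposition}\label{sums}
Fix $m\ge2$, and let $U^{(1)},\dots,U^{(m)}$ be independent brickwork circuits on the same sites, each satisfying \eqref{regime}. The empirical measure of the eigenvalues of $U^{(1)}+\dots+U^{(m)}$ converges weakly in probability to the measure with density
\[
\frac{m^2(m-1)}{\pi(m^2-|z|^2)^2}\,\mathbf 1_{\{|z|^2\le m\}} .
\]
\end{proposition}

\subsection{Background and description of the proof}

As in \cite{GKZ}, the eigenvalues are reached through $\log|\det(TU-z)|$, which is the sum of the logarithms of the singular values. The upper bound in Theorem \ref{main} follows from the convergence of moments. For the lower bound, one must exclude that a few extremely small singular values, perhaps just one of size $e^{-cN}$, ruin the determinant. The usual way to do so is to bound the least singular value. We prove no such bound for $TU-z$, and proceed instead in four steps.
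\begin{enumerate}
\item Moments control the singular values down to the scale $q^{-9}$. They show that a fraction $O(q^{-9})$ lies below that scale (Section \ref{sec-mom}).
\item Suppose that one may change a prescribed set of gates by matrices of small relative rank, after seeing the whole circuit. We show that this raises the expected logarithm of the determinant by only $o(N)$ (Section \ref{sec-remez}). It therefore suffices to find, near a typical circuit, \emph{one} circuit with a large determinant. It need not be unitary.
\item Along a path through the circuit, such changes can reserve a small subspace of the wires and disconnect it from the rest. In this subspace we can run a second circuit of our own choice. We call this device a \emph{relay}. It adds to $U$ a perturbation that is not at all local, although it is made of local changes (Section \ref{sec-relay}).
\item Among three suitably separated relays, one can always raise a fixed proportion of the small singular values. After $O(q)$ rounds none is smaller than $e^{-Cq^2}$, which is enough in view of Step 1 (Section \ref{sec-lift}).
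\end{enumerate}

Several ingredients have a history. That small perturbations restore the Brown measure was discovered by \'Sniady \cite{Sn}. Sj\"ostrand \cite{Sj} built a good perturbation of a semiclassical operator by raising a proportion of the small singular values at a time, and then passed to typical perturbations by complex analysis. Steps 2 and 4 follow that plan. Remez and Cartan inequalities are used for related purposes in \cite{RV,CKMYZ}. Lemma \ref{gap} is a version of the arguments of \cite{BHH,HHJ}. Lemma \ref{expander} is a quantum expander estimate in the spirit of \cite{Has}, and we prove it by the method of \cite{HT}.

The main new ingredients are the relay, the comparison in Step 2 that makes it affordable, and the argument in Step 4 that the small singular vectors cannot avoid three relays at once.

\subsection*{Notation}
We fix $z\ne0$ and assume $M\ge1$. The letters $C,c$ denote positive constants that depend at most on $M$ and $z$, and whose values may vary. All statements are for $N$ large. Traces are not normalized, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $P_E$ is the orthogonal projection on $E$. We write $n_t(X)$ for the number of singular values of $X$ smaller than $t$, and
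\[
\ell_t(X)=\frac1N\sum_{i=1}^N\log\max(\sigma_i(X),t),
\]
where $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ are the singular values.

We write $\C^N=\C^d\otimes\K$, the factor $\C^d$ being the first site, and $\tr_0$ for the partial trace over that factor. An operator $Y$ on this factor is identified with $Y\otimes1$. Note that $L\le q$.

\section{An auxiliary problem: moments of circuits}\label{sec-mom}

\subsection{Comparison with the Haar measure}

For a random unitary $W$, put $\M_k(W)=\E[W^{\otimes k}\otimes\overline W^{\otimes k}]$. If $W$ is Haar distributed on $\mathcal U(n)$, Schur--Weyl duality shows that $\M_k(W)$ is the orthogonal projection $\Pi_k$ on the span of the unit vectors $|\sigma\rangle$, $\sigma\in S_k$, which represent the permutations of the $k$ tensor factors. Their inner products are positive, and
\begin{equation}\label{gram}
\sum_{\sigma'\in S_k}\langle\sigma|\sigma'\rangle=\prod_{j<k}(1+j/n)\le e^{k^2/2n}.
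\end{equation}
If $\C^n$ is a tensor product of sites, then $|\sigma\rangle$ is the tensor product of the corresponding vectors of the sites.

\begin{lemma}\label{gap}
Consider $L$ sites, each of dimension at least $\chi$. Let $W$ be a product of $m$ independent Haar gates, acting on pairs of sites that form a connected graph on all $L$ sites. If $\beta:=Lk^2/\chi\le1/10$, then $\|\M_k(W)-\Pi_k\|\le Cm\beta$.
\end{lemma}

\begin{proof}
Define $B$ on $\ell^2(S_k^L)$ by sending the basis vector indexed by $(\sigma_x)$ to $\bigotimes_x|\sigma_x\rangle$. The matrix $B^*B$ has unit diagonal, so \eqref{gram} gives $\|B^*B-1\|\le e^{\beta/2}-1\le\beta$. Hence $B$ is within $C\beta$ of the isometry $\hat B=B(B^*B)^{-1/2}$.

For $\Omega\subset S_k^L$, let $B_\Omega$ be the restriction of $B$ to $\ell^2(\Omega)$. The projection on its range is $P_\Omega=B_\Omega(B_\Omega^*B_\Omega)^{-1}B_\Omega^*$, and therefore
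\[
\|P_\Omega-\hat B\,\mathbf 1_\Omega\,\hat B^*\|\le C\beta .
\]

Now $\M_k(W)$ is the product of the projections $P_e$ associated with the gates $e=\{x,y\}$. Let $P_x$ be the projection associated with a Haar unitary on the site $x$ alone. It commutes with every $P_e$, and $P_eP_x=P_e$ if $x\in e$. Every site belongs to some gate, so we may replace each $P_e$ by $P_e\prod_xP_x=P_{\Omega_e}$, where $\Omega_e=\{\sigma_x=\sigma_y\}$.

It follows that $\M_k(W)$ is within $Cm\beta$ of $\hat B\mathbf 1_\Omega\hat B^*$, where $\Omega=\bigcap_e\Omega_e$. By connectedness $\Omega$ consists of the constant configurations, and so $P_\Omega=\Pi_k$.
\end{proof}

For a polynomial $\varphi$ in the entries of $W$ and $\overline W$, let $\|\varphi\|_1$ be the sum of the moduli of its coefficients.

\begin{lemma}\label{transfer}
Let $W$ be a product of independent random unitaries. Suppose that $s\ge1$ of the factors satisfy the hypotheses of Lemma \ref{gap}, with $Cm\beta\le1/2$. If $\varphi$ has degree at most $k$ in $W$ and at most $k$ in $\overline W$, then
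\[
|\E\varphi(W)-\E\varphi(W_{\rm Haar})|\le2^{-s}\|\varphi\|_1 .
\]
In particular, this holds for a brickwork circuit of depth at least $2s$, if $d\ge q^{40}$ and $k\le q^{18.5}$.
\end{lemma}

\begin{proof}
The law of $W$ is invariant under multiplication by a phase. So only monomials of equal degree $j\le k$ in $W$ and $\overline W$ contribute, and their expectations are entries of $\M_j(W)$. For any random unitary $W'$ we have $\M_j(W')\Pi_j=\Pi_j\M_j(W')=\Pi_j$. Hence $\M_j(W)-\Pi_j$ is the product of the operators $\M_j(W')-\Pi_j$ over the factors $W'$. All of these are contractions, and $s$ of them have norm at most $1/2$.

For the last claim, group the layers in pairs and note that $L^2k^2/d\le1/q$.
\end{proof}

Below, $\varphi$ will be the trace of a product of $O(k)$ matrices of size at most $2N^2$, whose entries are polynomials with $\|\cdot\|_1\le N^C$. In that case $\|\varphi\|_1\le N^{Ck}=e^{Ckq}$.

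We shall also use the Poincar\'e inequality for the Haar measure on $\mathcal U(N)$, which follows from \cite[Theorem 15]{MM}:
\begin{equation}\label{poincare}
\operatorname{Var}f\le\frac CN\,\E\sum_H|\partial_Hf|^2 .
\end{equation}
Here $H$ runs over an orthonormal basis of the Hermitian matrices, and $\partial_H$ is the derivative along $e^{itH}V$ or, with the same value of the sum, along $Ve^{itH}$. The inequality extends to products of unitary groups. Recall also that $\sum_HHXH=(\tr X)1$.

\subsection{Singular values that are not too small}

\begin{lemma}\label{count}
Let $V$ be a brickwork circuit with $d\ge q^{40}$ and depth at least $q^{20}/2$. Let $B$ be deterministic, with $\|B\|\le M$. Then
\[
\E\,n_t(BV-z)\le CtN\qquad\text{for }q^{-9}\le t\le1 .
\]
\end{lemma}

\begin{proof}
Suppose first that $V$ is Haar distributed. We use a Schwinger--Dyson equation, as in \cite[Section 3]{GKZ}. With $\rho=|z|$, the singular values of $BV-z$ have the same law as those of $X=B+\rho V$. Put
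\[
G=(XX^*+t^2)^{-1},\qquad G'=(X^*X+t^2)^{-1},\qquad R=X^*G,
\]
and set $g=t\tr G/N=t\tr G'/N$ and $w=\rho\tr(RV)/N$. Differentiating along $Ve^{i\tau H}$ at $\tau=0$ gives
\begin{equation}\label{deriv}
\partial_H(RV)=i\big(RVH-\rho\,RVH\,RV-\rho t^2\,G'HV^*GV\big).
\end{equation}
The right side has mean zero for Hermitian $H$, and hence by linearity for every $H$. Take for $H$ the matrix unit $E_{ab}$, take the entry $(a,b)$, and sum over $a$ and $b$. This yields $\E[w-w^2-\rho^2g^2]=0$. Taking real parts,
\[
\rho^2\,\E g^2\le\tfrac14+\E(\Im w)^2 .
\]

The derivative of $\log\det(XX^*+t^2)$ along $e^{i\tau}V$ is $-2N\Im w$, so $\E\,\Im w=0$. By \eqref{deriv}, $\partial_Hw=\tr(HY)/N$ for a matrix $Y$ with $\|Y\|\le C/t^2$. So \eqref{poincare} gives $\operatorname{Var}w\le C/(N^2t^4)\le C$. We conclude that $\E g\le C$, that is,
\begin{equation}\label{haarwegner}
\E\sum_i\frac{t^2}{t^2+\sigma_i(BV-z)^2}\le CtN .
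\end{equation}

Now let $\alpha=2+(M+|z|)^2$, $k=\lceil\alpha/t^2\rceil$ and $p(x)=(1-x/\alpha)^k$. On $[0,\alpha]$ we have
\[
e^{-3}\,\mathbf 1_{\{x\le t^2\}}\le p(x)\le\frac{t^2}{t^2+x}.
\]
Since $k\le Cq^{18}$, Lemma \ref{transfer} applies to $\tr p((BV-z)^*(BV-z))$. The error is at most $e^{Cq^{19}}2^{-cq^{20}}\le1$, and the claim follows from \eqref{haarwegner}.
\end{proof}

\begin{lemma}\label{sv}
In the setting of Theorem \ref{main}, with $T$ deterministic, for each fixed $t>0$
\[
\ell_t(TU-z)\longrightarrow h_t(z):=\int\log\max(|x|,t)\,d\nu^z(x)\qquad\text{in }L^1 .
\]
Moreover, $h_t(z)\downarrow h(z)>-\infty$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
If $U$ is Haar distributed, the symmetrization of $\mu_{|TU-z|}$ converges weakly in probability to $\nu^z$, by Voiculescu's asymptotic freeness theorem \cite{Vo}. Apply Lemma \ref{transfer} to $N^{-1}\tr|TU-z|^{2j}$ and to its square. It shows that the same convergence holds for the circuit. All these measures are supported in a fixed interval, so the first claim follows.

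By Lemma \ref{count}, $\nu^z((-t,t))\le Ct$ for $t\le1$. This gives the second claim.
\end{proof}

\subsection{An expansion estimate}

The next lemma says that a circuit cannot approximately carry one small subspace of the form $\C^d\otimes F$ into another.

\begin{lemma}\label{expander}
Let $V$ be a brickwork circuit with $d\ge q^{40}$ and depth at least $q^3$, and let $K$ be a deterministic contraction. With probability at least $1-1/N$, all projections $Q=1\otimes F$ and $Q'=1\otimes F'$ on $\C^d\otimes\K$ satisfy
\begin{equation}\label{expand}
\|Q'VKQ\|_2^2\le\frac{\tr Q\,\tr Q'}N+\frac{Cq}d\sqrt{\tr Q\,\tr Q'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $n=N/d$, and write $\Lambda=VK$ as a $d\times d$ array of $n\times n$ blocks $\Lambda_{ab}$. On the Hilbert--Schmidt operators of $\K$, consider the map
\[
\Psi_V(F)=\frac1d\sum_{a,b}\Lambda_{ab}F\Lambda_{ab}^* ,\qquad\text{whose matrix is }\ \frac1d\sum_{a,b}\Lambda_{ab}\otimes\overline{\Lambda_{ab}} .
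\]
Let $\Psi$ be its mean under the Haar measure. We have
\begin{align*}
\|Q'VKQ\|_2^2&=d\tr(F'\Psi_V(F)),\\
d\tr(F'\Psi(F))&=\tr(KQK^*)\tr Q'/N\le\tr Q\,\tr Q'/N,
\end{align*}
and $d\|F\|_2\|F'\|_2=\sqrt{\tr Q\,\tr Q'}$. So it suffices to show that $\|\Psi_V-\Psi\|\le Cq/d$ with the stated probability. Let $f(V)$ be the Hermitian matrix of size $2n^2$ with off-diagonal blocks $\Psi_V-\Psi$ and $(\Psi_V-\Psi)^*$, and zero diagonal blocks.

\emph{The gradient.} The derivative of $\Psi_V$ along $e^{itH}V$ is the sum of
\[
A_H=\frac id\sum_{a,b}(H\Lambda)_{ab}\otimes\overline{\Lambda_{ab}}
\]
and a second term, obtained from $A_H$ by complex conjugation and exchange of the two factors. Let $\Gamma=\Lambda^*\Lambda\le1$ and $\gamma_{bb'}=\tr\Gamma_{bb'}$, so that $0\le\gamma\le n$ as a $d\times d$ matrix. From $\sum_HHXH=(\tr X)1$ we get
\begin{align*}
\sum_HA_H^*A_H&=\frac n{d^2}\sum_{b,b'}\Gamma_{bb'}\otimes\overline{\Gamma_{bb'}},\\
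\sum_HA_HA_H^*&=\frac1{d^2}\,1\otimes\sum_{a,b,b'}\gamma_{b'b}\,\overline{\Lambda_{ab}\Lambda_{ab'}^*}.
\end{align*}
The sum in the first line represents the map $F\mapsto\tr_0(\Gamma(1\otimes F)\Gamma)$, which has norm at most $d$. The sum in the second line is at most $n\sum_{a,b}\overline{\Lambda_{ab}\Lambda_{ab}^*}\le nd$. Both expressions thus have norm at most $n/d$, and
\begin{equation}\label{grad}
\sum_H(\partial_Hf)^2\le4N/d^2 .
\end{equation}

\emph{Moments.} Let $V,V'$ be independent and Haar distributed, let $g=f(V)-f(V')$, and let $p$ be an odd integer in $[2q,2q+2]$. By symmetry, $\E g^p=0$. For real $x\ne y$, convexity gives
\[
\Big(\frac{x^p-y^p}{x-y}\Big)^2\le p^2\,\frac{x^{2p-2}+y^{2p-2}}2 .
\]
In an eigenbasis of $g$, this shows that $\|\partial(g^p)\|_2^2\le p^2\tr((\partial g)^2g^{2p-2})$ for any directional derivative $\partial$. Applying \eqref{poincare} to the entries of $g^p$ and using \eqref{grad}, we obtain
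\[
\E\tr g^{2p}\le\frac{Cp^2}{d^2}\,\E\tr g^{2p-2}.
\]
By H\"older's inequality, $\E\tr g^{2p}\le2n^2(Cp/d)^{2p}$. Since $\E f=0$, Jensen's inequality gives the same bound for $\E\tr f(V)^{2p}$.

By Lemma \ref{transfer}, replacing $V$ by the circuit changes this expectation by at most $e^{Cq^2}2^{-cq^3}\le d^{-2p}$. Markov's inequality now gives $\PP(\|f\|>C'p/d)\le3n^2e^{-2p}\le1/N$ for a suitable constant $C'$.
\end{proof}

\section{Changes of small rank in the gates}\label{sec-remez}

We use the Remez inequality of Brudnyi and Ganzburg \cite{BrG}. If $P$ is a real polynomial of degree at most $j$ on $\R^m$, $\mathcal B$ is a convex body, and $E\subset\mathcal B$ has positive measure, then
\begin{equation}\label{remez}
\sup_{\mathcal B}|P|\le\big(4m|\mathcal B|/|E|\big)^j\sup_E|P| .
\end{equation}
The inequality extends to complex valued $P$ on applying it to $\Re(e^{i\theta}P)$. For $g$ uniform in $\mathcal B$ and $j\ge1$, it gives $\PP(|P(g)|<s^j\sup_{\mathcal B}|P|)\le4ms$. Consequently
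\begin{equation}\label{remezlog}
\E\log|P(g)|\ge\log\sup_{\mathcal B}|P|-j(1+\log4m).
\end{equation}

\begin{lemma}\label{absorb}
Let $n\ge2$ and $p\ge1$. Let $\mathcal F$ be a compact family of holomorphic polynomials of bounded degree on the $n\times n$ matrices. Suppose that each $F\in\mathcal F$ has degree at most $p$ on every line $\{G+tX:t\in\C\}$ with $\rank X=1$. Put
\[
u_k(G)=\sup\big\{\log|F(G+\Delta)|:\ F\in\mathcal F,\ \rank\Delta\le k,\ \|\Delta\|\le2\big\}.
\]
If $G$ is Haar distributed on $\mathcal U(n)$, then
\[
\E u_k(G)\le\E u_0(G)+Ckp\log n .
\]
\end{lemma}

\begin{proof}
It suffices to treat $k=1$. Indeed, the translates $F(\cdot+\Delta)$ again form a family of the same kind, and by the singular value decomposition $\Delta$ is a sum of $k$ matrices of rank at most one and norm at most $2$.

Fix a unitary $G$ and $F\in\mathcal F$. For $x,y\in\C^n$ write
\[
F\big(G(1+xy^{\mathsf T})\big)=\sum_{j=0}^pF_j(x,y),
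\]
where $F_j$ is homogeneous of degree $j$ in $x$ and of degree $j$ in $y$. Let $S$ be the maximum of $|F_j(x,y)|$ over $j$ and over unit vectors $x,y$, and fix an index $j$ at which it is attained. Then
\begin{equation}\label{supS}
|F(G+\Delta)|\le2^{p+1}S\qquad\text{if }\rank\Delta\le1,\ \|\Delta\|\le2 .
\end{equation}

Put $P(g)=F_j(g,\bar g)$, a homogeneous polynomial of degree $2j$ on $\C^n=\R^{2n}$. As a function of $\omega$ on the unit circle, $P(x+\omega\bar y)$ has $F_j(x,y)$ as its coefficient of $\omega^{-j}$. So the supremum of $|P|$ on the unit ball is at least $4^{-j}S$. Let $g$ be uniform in that ball and $v=g/|g|$. Since $|P(v)|\ge|P(g)|$, \eqref{remezlog} gives
\begin{equation}\label{lowP}
\E\log|P(v)|\ge\log S-Cp\log n .
\end{equation}

Next let $\omega$ be uniform on the unit circle and independent of $v$. The matrix $R=1+(\omega-1)vv^*$ is unitary, and
\[
F(GR)=\sum_{i=0}^p(\omega-1)^iF_i(v,\bar v)=:\Phi(\omega).
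\]
We apply Cauchy's estimate on $\{|\zeta-1|=1\}$, and then factor $\Phi$, using $|\zeta-a|\le3\max(1,|a|)$ for $|\zeta|\le2$. This gives
\[
|P(v)|\le\sup_{|\zeta|\le2}|\Phi(\zeta)|\le3^p\exp\big(\E_\omega\log|\Phi(\omega)|\big).
\]
Together with \eqref{supS} and \eqref{lowP}, this shows that
\[
\log|F(G+\Delta)|\le\E_R\log|F(GR)|+Cp\log n\le\E_R\,u_0(GR)+Cp\log n .
\]
Take the supremum over $F$ and $\Delta$, and integrate over $G$. The law of $R$ does not depend on $G$ or $F$, so $GR$ is Haar distributed.
\end{proof}

From now on we fix
\begin{equation}\label{params}
\chi=\lceil dq^{-4}\rceil,\qquad\delta=\chi/d\in[q^{-4},2q^{-4}].
\end{equation}
Suppose that a deterministic set of $m$ gates of $U$ has been \emph{marked}. We call a matrix $\tilde U$ \emph{admissible} if it is obtained from the circuit by adding to each marked gate a $d^2\times d^2$ matrix of rank at most $2\chi d$ and norm at most $2$.

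\begin{proposition}\label{compare}
For deterministic $T$,
\[
\E\max_{\tilde U\ \mathrm{admissible}}\log|\det(T\tilde U-z)|\le\E\log|\det(TU-z)|+Cm\delta N\log d .
\]
\end{proposition}

\begin{proof}
Moving one gate along a line of rank one moves the circuit along a line of rank at most $N/d^2$, whatever matrices stand in place of the other gates. So the determinant has degree at most $p=N/d^2$ on such a line.

We allow changes in the marked gates one at a time. At each step we condition on all the other gates and apply Lemma \ref{absorb} with $n=d^2$ and $k=2\chi d$, the family $\mathcal F$ being indexed by the changes in the gates already treated. Each step costs at most $C\delta N\log d$.
\end{proof}

\section{Relays}\label{sec-relay}

Fix a subspace $S\subset\C^d$ of dimension $\chi$, with projection $\pi$, and put $s=\lceil20q\rceil$. A \emph{relay} is a stretch of $2L(s+2)$ consecutive layers, the first of which is odd.

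In its first $2L$ layers, consider the following path. It starts at site $1$ and crosses the gates $(1,2),(2,3),\dots,(L-1,L)$ in successive layers. It waits one layer at site $L$, returns through $(L-1,L),\dots,(1,2)$, and waits one layer at site $1$. We repeat this round trip $s+2$ times and mark the gates that the path crosses. A relay thus has at most $CLq$ marked gates.

We shall use twice the following form of the Paley--Zygmund inequality. If $\rho\ge0$ is a random matrix of rank at most $p$, with $\E\tr\rho\ge a>0$ and $\E\tr\rho^2\le b$, then
\begin{equation}\label{PZ}
\E\,\#\{\text{eigenvalues of $\rho$ that are at least }a/2p\}\ge a^2/4b .
\end{equation}
Indeed, the other eigenvalues contribute at most $a/2$ to the trace, and the Cauchy--Schwarz inequality applies to the rest.

\begin{lemma}\label{relay}
Given the gates of a relay, there are a contraction $K$ on $\C^N$, depending only on those gates, and a set $\mathcal W$ of unitaries on $S\otimes\K$ with the following properties.
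\begin{itemize}
\item[a.] For all contractions $Y,Y':\C^d\to S$, all $W\in\mathcal W$ and all $|t|\le1$, an admissible change of the marked gates turns the relay into
\[
K+t\,Y'^*WY .
\]
\item[b.] For all subspaces $F,F'\subset S\otimes\K$ of the same dimension $p$, there is $W\in\mathcal W$ such that $P_{F'}WP_F$ has at least $p/48$ singular values that are at least $1/N$.
\end{itemize}
\end{lemma}

\begin{proof}
Relabel the tensor factors after each layer, so that the site occupied by the path is factor $0$ and the other sites, from left to right, are factors $1,\dots,L-1$. This multiplies the marked gates by swaps, which affects neither the rank nor the norm of a change. At both ends of the relay, factor $0$ is site $1$. The marked gates $G_1,\dots,G_m$ now all involve factor $0$, and the unmarked gates act on $\K$ only.

a. Replace the marked gates by
\begin{align*}
G_1'&=(1-\pi)G_1+tY,\\
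G_j'&=(1-\pi)G_j(1-\pi)+\tilde G_j\qquad(1<j<m),\\
G_m'&=G_m(1-\pi)+Y'^*\pi .
\end{align*}
Here $\pi,Y,Y'$ act on factor $0$, and $\tilde G_j$ is any unitary on $S\otimes\C^d$, extended by zero. Each $G_j'-G_j$ has rank at most $2\chi d$ and norm at most $2$.

All the gates other than $G_1'$ and $G_m'$ commute with $\pi$. So the relay becomes a sum of two terms. In the first, factor $0$ stays in $S^\perp$ between $G_1'$ and $G_m'$. This term is a contraction $K$ that does not depend on $t,Y,Y'$ or the $\tilde G_j$. In the second, factor $0$ stays in $S$. This term is $tY'^*WY$, where $W$ is the ordered product of the $\tilde G_j$ and the unmarked gates. Let $\mathcal W$ be the set of all these products.

b. We choose $W$ at random. On the outward halves of the $s$ middle round trips, let the $\tilde G_j$ be independent and Haar distributed. Let all other $\tilde G_j$ be the identity.

In an outward half, the marked gate of the $j$-th layer acts on the factors $(0,j)$. Each other gate of that layer acts either within $\{1,\dots,j-1\}$ or within $\{j+1,\dots,L-1\}$. Gates of the first kind can be commuted to the end of the half trip, and gates of the second kind to its beginning. So the half trip is a product of Haar gates on $(0,1),\dots,(0,L-1)$, with a fixed unitary on each side. All factors have dimension at least $\chi\ge q^{36}$. Hence Lemma \ref{transfer} applies to $W$ with $k=2$, and $2^{-s}\le N^{-13}$.

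Let $n=\dim(S\otimes\K)$ and $\rho=P_FW^*P_{F'}WP_F$. For Haar distributed $W$, the Weingarten formula gives
\[
\E\tr\rho=\frac{p^2}n,\qquad\E\tr\rho^2=\frac{2p^3-(p^2+p^4)/n}{n^2-1}.
\]
Both traces are polynomials with $\|\cdot\|_1\le N^8$. So for our random $W$ we have $\E\tr\rho\ge p^2/2n$ and $\E\tr\rho^2\le3p^3/n^2$. By \eqref{PZ}, for some $W\in\mathcal W$ at least $p/48$ eigenvalues of $\rho$ are at least $p/4n\ge N^{-2}$.
\end{proof}

A relay is entered through the map $Y$, which compresses the first site by the factor $\delta$. On a subspace of the form $\C^d\otimes F$, such a map retains only a fraction $\delta$ of the dimension, which is too little for our purpose. We show that this is the only obstacle.

For $\theta\in(0,1)$, say that a subspace $E\subset\C^d\otimes\K$ of dimension $r\ge1$ is \emph{$\theta$-aligned} if there is a projection $Q=1\otimes F$ with
\[
\tr Q\le r/\delta,\qquad\|(1-Q)P_E\|_2^2\le\theta r .
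\]

\begin{lemma}\label{entry}
Fix $\theta$. If $E$ is not $\theta$-aligned, there is a contraction $Y:\C^d\to S$ such that $YP_E$ has at least $\theta r/16$ singular values that are at least $N^{-2}$.
\end{lemma}

\begin{proof}
Let $F$ be the spectral projection of $\tr_0P_E$ on $(\chi,\infty)$, and let $Q=1\otimes F$. Then $\tr F\le r/\chi$, so $\tr Q\le r/\delta$. Since $E$ is not $\theta$-aligned, the matrix $\rho=(1-Q)P_E(1-Q)$ has $\tr\rho>\theta r$. Also $0\le\rho\le1$, $\rank\rho\le r$ and $\tr_0\rho\le\chi$.

Let $Y$ be a $\chi\times d$ matrix of independent centered complex Gaussians of variance $1/d$. By Wick's formula,
\begin{align*}
\E\tr(Y\rho Y^*)&=\delta\tr\rho,\\
\E\tr\big[(Y\rho Y^*)^2\big]&=\delta^2\tr\rho^2+\frac\chi{d^2}\tr\big[(\tr_0\rho)^2\big]\le2\delta^2\tr\rho .
\end{align*}
By \eqref{PZ}, the expected number of eigenvalues of $Y\rho Y^*$ that are at least $\delta\theta/2$ is at least $\theta r/8$. This number never exceeds $r$, and $\PP(\|Y\|>N)\le\chi/N^2\le1/N$. So it is at least $\theta r/16$ for some $Y$ with $\|Y\|\le N$.

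Finally, $Y\rho Y^*$ is the compression of $YP_EY^*$ by $1\otimes(1-F)$. Hence $Y/N$ has the required property.
\end{proof}

\section{Raising the small singular values}\label{sec-lift}

We begin with a deterministic fact.

\begin{lemma}\label{step}
Let $X$ be an $N\times N$ matrix with $n_\eta(X)=r$. Let $E$ and $E'$ be the spans of its right and left singular vectors with singular values smaller than $\eta$. Suppose that $\|Z\|\le N$ and that $P_{E'}ZP_E$ has $p\ge1$ singular values that are at least $N^{-6}$. Then, for one of the two values $t=\pm\eta N^{-9}$,
\[
n_{\eta N^{-16}}(X+tZ)\le r-p/2 .
\]
\end{lemma}

\begin{proof}
Write $X=X_1\oplus X_0$, where $X_0:E\to E'$ and all singular values of $X_1$ are at least $\eta$. Decompose $Z$ into the corresponding blocks $Z_{ij}$. Put $\tau=\eta N^{-9}$ and $k=\lceil p/2\rceil$. By Weyl's inequality,
\[
2\tau N^{-6}\le\sigma_{2k-1}(2\tau Z_{00})\le\sigma_k(X_0+\tau Z_{00})+\sigma_k(X_0-\tau Z_{00}).
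\]
Choose $t=\pm\tau$ so that $\sigma_k(X_0+tZ_{00})\ge\tau N^{-6}$.

The singular values of $X_1+tZ_{11}$ are at least $\eta/2$. The Schur complement of this block in $X+tZ$ differs from $X_0+tZ_{00}$ by at most $2\tau^2N^2/\eta=2\tau N^{-7}$ in norm. It therefore has $k$ singular values that are at least $\tau N^{-6}/2$.

Block elimination brings $X+tZ$ to the direct sum of $X_1+tZ_{11}$ and the Schur complement, by means of two triangular factors of norm at most $2$. Hence $X+tZ$ has at least $N-r+k$ singular values that are at least $\tau N^{-6}/8\ge\eta N^{-16}$.
\end{proof}

We now divide the circuit. Put
\[
\gamma=\min\Big(1,\frac{|z|}{8M}\Big),\qquad\theta=\frac{\gamma^2}{16},\qquad c_0=\frac\theta{1536},\qquad J=\lceil q/c_0\rceil+1 .
\]
A \emph{group} is a stretch of layers of the form $R_3V_3R_2V_2R_1$, where $R_1,R_2,R_3$ are relays and each of $V_2,V_3$ consists of $2\lceil q^3\rceil$ layers. A total of $J$ groups occupies $O(q^4)$ layers. So, discarding the last layer into a separate factor if the parity requires it, we can write
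\[
U=V_*\,\Gamma_J\cdots\Gamma_1V_0 .
\]
Here the $\Gamma_j$ are groups, $V_0$ is a brickwork circuit of depth at least $q^{20}/2$, and $V_*$ is either one layer or the identity. The marked gates are those of the $3J$ relays. Their number $m$ satisfies
\begin{equation}\label{marked}
m\log d\le CJLq\log d\le Cq^3 .
\end{equation}

Let $U_0$ be obtained from $U$ by replacing every relay by its contraction $K$. For deterministic $T$, set
\[
X_0=TU_0-z,\qquad\eta=q^{-9}.
\]
Then $X_0=BV_0-z$, where $B$ is independent of $V_0$ and $\|B\|\le M$. Thus Lemma \ref{count} gives
\begin{equation}\label{countX}
\E\,n_t(X_0)\le CtN\qquad(\eta\le t\le1).
\end{equation}

In a group with contractions $K_1,K_2,K_3$, consider the six operators
\begin{equation}\label{six}
\begin{gathered}
V_2K_1,\qquad V_3K_2,\qquad V_3K_2V_2K_1,\\
(K_2V_2)^*,\qquad(K_3V_3)^*,\qquad(K_3V_3K_2V_2)^* .
\end{gathered}
\end{equation}
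Each has the form $VK$, where $V$ is a brickwork circuit of depth at least $q^3$ and $K$ is a contraction independent of $V$. Let $\mathcal G$ be the event that \eqref{expand} holds for these six operators in every group, and that
\[
n_\eta(X_0)\le\delta^2N/\sqrt q .
\]
By Lemma \ref{expander}, \eqref{countX} and \eqref{params},
\begin{equation}\label{bad}
\PP(\mathcal G^c)\le6J/N+Cq^{-1/2}\longrightarrow0 .
\end{equation}

\begin{proposition}\label{lift}
On $\mathcal G$, there is an admissible $\tilde U$ such that
\[
\frac1N\log|\det(T\tilde U-z)|\ge\ell_\eta(X_0)-Cq^{-6}.
\]
\end{proposition}

\begin{proof}
Put $\eta_j=\eta N^{-16j}$. We construct matrices $X_j=TU_j-z$ for $1\le j\le J$. The matrix $U_j$ is obtained from $U_{j-1}$ by replacing one contraction $K$ in the $j$-th group by $K+tY'^*WY$, as in Lemma \ref{relay}, with $|t|\le\eta_{j-1}N^{-9}$. In particular each $U_j$ is admissible, and every partial product of its relays and unchanged layers has norm at most $2$. We shall arrange that $r_j=n_{\eta_j}(X_j)$ satisfies
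\begin{equation}\label{induct}
r_j\le(1-c_0)r_{j-1},\qquad\|X_j-X_{j-1}\|\le\eta_{j-1}N^{-8}.
\end{equation}
If $r_{j-1}=0$, we take $t=0$. Otherwise write $r=r_{j-1}$, so that $1\le r\le\delta^2N/\sqrt q$. Let $E,E'$ be the right and left singular subspaces of $X_{j-1}$ for the singular values smaller than $\eta_{j-1}$.

\emph{The small singular vectors reach every relay.} Let $A=TU_{j-1}$, and let $K_1,K_2,K_3$ be the contractions of the $j$-th group. For $a=1,2,3$, write
\[
A=A_a^+K_aA_a^- ,\qquad\|A_a^-\|\le2,\quad\|A_a^+\|\le2M,
\]
where $A_a^-$ collects the factors applied before $K_a$, and $A_a^+$ those applied after it, including $T$.

For unit vectors $e\in E$ and $e'\in E'$, both $\|Ae\|$ and $\|A^*e'\|$ are at least $|z|-\eta\ge|z|/2$. Therefore
\begin{equation}\label{visible}
\|A_a^-e\|\ge\frac{|z|}{4M},\qquad\|(A_a^+)^*e'\|\ge\frac{|z|}4 .
\end{equation}
In particular $E_a=A_a^-E$ and $E_a'=(A_a^+)^*E'$ have dimension $r$.

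\emph{One relay sees both subspaces.} Let $a<b$. Then $A_b^-=\Lambda A_a^-$, where $\Lambda$ is one of the first three operators in \eqref{six}. So $\Lambda E_a=E_b$. By \eqref{visible} and $\|A_a^-\|\le2$, we also have $\|\Lambda x\|\ge\gamma\|x\|$ for $x\in E_a$.

Suppose that $E_a$ and $E_b$ are both $\theta$-aligned, with projections $Q_a$ and $Q_b$. In the identity
\[
\Lambda P_{E_a}=Q_b\Lambda Q_aP_{E_a}+Q_b\Lambda(1-Q_a)P_{E_a}+(1-Q_b)P_{E_b}\Lambda P_{E_a},
\]
the left side has Hilbert--Schmidt norm at least $\gamma\sqrt r$. Each of the last two terms has Hilbert--Schmidt norm at most $\sqrt{\theta r}=\gamma\sqrt r/4$. Hence $\|Q_b\Lambda Q_a\|_2^2\ge\gamma^2r/4$. But \eqref{expand} gives
\[
\|Q_b\Lambda Q_a\|_2^2\le\frac{r^2}{\delta^2N}+\frac{Cqr}{d\delta}\le r\Big(q^{-1/2}+\frac{Cq^5}d\Big),
\]
which is a contradiction for large $N$.

So at most one of $E_1,E_2,E_3$ is $\theta$-aligned. For $a<b$ we also have $(A_a^+)^*=\Lambda(A_b^+)^*$, with $\Lambda$ one of the last three operators in \eqref{six}. By \eqref{visible} and $\|A_b^+\|\le2M$, we have $\|\Lambda x\|\ge\gamma\|x\|$ for $x\in E_b'$. The same argument shows that at most one of $E_1',E_2',E_3'$ is $\theta$-aligned. We may therefore fix $a$ such that neither $E_a$ nor $E_a'$ is.

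\emph{The perturbation.} Apply Lemma \ref{entry} to $E_a$ and $E_a'$, obtaining contractions $Y$ and $Y'$. Let $p=\lceil\theta r/16\rceil$. By \eqref{visible}, there are $p$-dimensional subspaces of $E$ and of $E'$ on which $YA_a^-$ and $Y'(A_a^+)^*$, respectively, are bounded below by $\gamma N^{-2}$. Call their images $F$ and $F'$, and choose $W$ by part b of Lemma \ref{relay}. The matrix
\[
Z=A_a^+Y'^*WYA_a^-
\]
has norm at most $4M\le N$. Its compression to the two $p$-dimensional subspaces has at least $p/48\ge2c_0r$ singular values that are at least $\gamma^2N^{-5}\ge N^{-6}$. The same is then true of $P_{E'}ZP_E$.

Replacing $K_a$ by $K_a+tY'^*WY$ turns $X_{j-1}$ into $X_{j-1}+tZ$. Lemma \ref{step} provides a value of $t$ for which \eqref{induct} holds.

\emph{Conclusion.} By \eqref{induct}, $r_J\le Ne^{-c_0J}<1$. So every singular value of $X_J$ is at least $\eta N^{-16J}$. Moreover $\|X_J-X_0\|\le2\eta N^{-8}$, so $\sigma_i(X_J)\ge(1-2N^{-8})\sigma_i(X_0)$ whenever $\sigma_i(X_0)\ge\eta$. We use the first bound for the $r_0$ smallest singular values, and the second for the others. This gives
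\[
\log|\det X_J|\ge N\ell_\eta(X_0)-1-16Jq\,r_0 .
\]
Since $J\le Cq$ and $r_0\le Cq^{-8}N$, the proposition follows with $\tilde U=U_J$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $f_N(z)=N^{-1}\log|\det(TU-z)|$. The circuits $U$ and $e^{i\phi}U$ have the same law. For $|\lambda|\le M$, the functions $\phi\mapsto\log|e^{i\phi}\lambda-z|$ are bounded in $L^2(d\phi)$, uniformly in $\lambda$. Averaging over $\phi$ therefore gives
\begin{equation}\label{L2}
\E f_N(z)^2\le C .
\end{equation}
It suffices to treat deterministic $T$. The general case follows by conditioning on $T$, passing to subsequences along which $\mu_{|T|}$ converges almost surely, and using \eqref{L2}.

By Proposition \ref{compare}, \eqref{params} and \eqref{marked},
\[
\E f_N(z)\ge\frac1N\,\E\max_{\tilde U\ \mathrm{admissible}}\log|\det(T\tilde U-z)|-\frac Cq .
\]
On $\mathcal G$ we bound the maximum from below by Proposition \ref{lift}. On $\mathcal G^c$ we take $\tilde U=U$, and use \eqref{L2} and \eqref{bad}. Since $\ell_\eta(X_0)\le C$, we obtain
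\begin{equation}\label{low}
\E f_N(z)\ge\E\,\ell_\eta(X_0)-o(1).
\end{equation}

Fix $t\in(0,1)$. By \eqref{countX},
\[
\E\big[\ell_t(X_0)-\ell_\eta(X_0)\big]=\frac1N\int_\eta^t\E\,n_x(X_0)\,\frac{dx}x\le Ct .
\]
The matrices $X_0$ and $TU-z$ have bounded norms, and their difference has rank at most $2m\delta N\le CN/q$. By interlacing, $\ell_t(X_0)-\ell_t(TU-z)\to0$ uniformly. So \eqref{low} and Lemma \ref{sv} give $\liminf\E f_N(z)\ge h_t(z)-Ct$. Letting $t\downarrow0$,
\[
\liminf_{N\to\infty}\E f_N(z)\ge h(z).
\]

On the other hand, $f_N(z)\le\ell_t(TU-z)$ for every $t$. By Lemma \ref{sv} again, $\E(f_N(z)-h(z))_+\to0$. The last two statements together give $\E|f_N(z)-h(z)|\to0$.\qed

\section{Proof of Theorem \ref{ring}}

The functions $f_N$ and $h$ are logarithmic potentials of probability measures on $\{|z|\le M\}$. So they are bounded in $L^2$ of any compact set $\mathcal B\subset\C$, by a deterministic constant. The functions $z\mapsto\E|f_N(z)-h(z)|$ are thus uniformly integrable on $\mathcal B$, and by Theorem \ref{main} they tend to zero for $z\ne0$. Hence, for $\psi\in C_c^\infty(\C)$, Green's formula gives
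\[
\E\Big|\int\psi\,d\mu_{TU}-\int\psi\,d\mu^\Theta\Big|\le\frac1{2\pi}\int_\C|\Delta\psi(z)|\;\E|f_N(z)-h(z)|\,d^2z\longrightarrow0 .
\]
This proves the convergence.

If $\Theta$ is not a point mass, the description of $\mu^\Theta$ is \cite[Theorem 4.4]{HL}. If $\Theta=\delta_\rho$, then $\mu^\Theta$ is the uniform measure on the circle of radius $\rho$.\qed

\section{Proof of Propositions \ref{deformed} and \ref{sums}}

For Proposition \ref{deformed}, fix $z\in\C$ and put $T'=T_N^{-1}(B_N-z)$. Then
\[
|\det(B_N+T_NU-z)|=|\det T_N|\,|\det(T'U^*+1)| .
\]
The inverse of $T_N^*T_N$ can be approximated by polynomials in $T_N^*T_N$, uniformly in $N$. So $\mu_{|T'|}$ converges to the law of $|a'|$, where $a'=a^{-1}(b-z)$. Likewise $N^{-1}\log|\det T_N|\to\log\mathrm{Det}(a)$. Apply Theorem \ref{main} to $T'$ and the brickwork circuit $U^*$, at the point $-1$. It gives
\begin{align*}
\frac1N\log|\det(B_N+T_NU-z)|&\longrightarrow\log\mathrm{Det}(a)+\log\mathrm{Det}(a'u^*+1)\\
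&=\log\mathrm{Det}(b+au-z)
\end{align*}
in $L^1$, where we used that $\mathrm{Det}$ is multiplicative. The limit is the logarithmic potential of the Brown measure of $b+au$, and we conclude as in the proof of Theorem \ref{ring}.

For Proposition \ref{sums}, fix $z$ and put $T'=U^{(1)}+\dots+U^{(m-1)}-z$. This matrix is bounded and independent of $U^{(m)}$. Let $u_1,\dots,u_m$ be $*$-free Haar unitaries. We apply Lemma \ref{transfer} to one circuit at a time, to the moments of $T'^*T'$ and to their squares. Together with \cite{Vo}, this shows that $\mu_{|T'|}$ converges in probability to the law of $|u_1+\dots+u_{m-1}-z|$. As above, Theorem \ref{main} now gives
\[
\frac1N\log\big|\det(U^{(1)}+\dots+U^{(m)}-z)\big|\longrightarrow\log\mathrm{Det}(u_1+\dots+u_m-z)
\]
in $L^1$. So the eigenvalue distribution converges to the Brown measure of $u_1+\dots+u_m$, which has the stated density by \cite[Example 5.5]{HL}.\qed

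\end{document}
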